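\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ass}{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\var{\operatorname{Var}}
\newcommand\fs{f_{\diamond}}
\newcommand\cS{\mathcal{S}}
\newcommand\ep{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\br[1]{\langle #1\rangle}

\title{\bf Stein's paradox in distribution generalization:\\ the causal function is typically inadmissible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of a response $Y$ from covariates $X\in\R^d$ in a nonlinear structural causal model with hidden confounders, when the test distribution arises from a shift of $X$ of unknown direction and unlimited strength. The causal function is minimax for this task, and it is commonly held that any gain in accuracy over it must be paid for under some shift. We prove that this is true only in exceptional models. In the others, one fixed predictor has strictly smaller risk than the causal function under every shift. This never happens for $d\le3$, and it happens generically for every $d\ge4$. Without any genericity assumption, we show that the causal function can be admissible only if the confounding, at each order of moments, is carried by a number of directions that is bounded independently of $d$. The improvement can be as large as possible: in a linear model with many uniformly distributed confounders, a single predictor approaches the training risk of the regression function and still beats the causal function under all shifts. The proofs use Fourier restriction estimates and a scaling lemma for polynomials of large slice rank.
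\end{abstract}

\section{Introduction}\label{sec:intro}

Prediction methods are often deployed under conditions other than those in which they were trained. Causal models describe such changes as interventions, and they single out a predictor whose error does not react to interventions on the covariates: the causal function $f$. In the presence of hidden confounders, $f$ leaves part of the predictable variation of $Y$ unused. This loss is usually regarded as the price of robustness. Anchor regression \cite{anchor} and related methods \cite{drig} are built on this trade-off. They improve on $f$ for interventions up to a chosen strength and are worse than $f$ for sufficiently strong ones.

Christiansen et al.\ \cite{CPJGP} introduced a framework for these questions in nonlinear models. They asked when a non-causal function is beneficial for prediction under interventions, and what happens if the class of interventions is misspecified. Their results support the trade-off. Among linear predictors, $f$ is the only minimax solution under unbounded shifts, and any other linear predictor can fail arbitrarily badly under interventions on an exogenous variable \cite[Propositions~3.2 and~4.9]{CPJGP}. Non-causal minimax solutions can also lose against $f$ when the interventions are stronger than anticipated \cite[Proposition~3.4]{CPJGP}.

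In this work, we ask whether the trade-off exists once nonlinear predictors are allowed. In the language of decision theory, we ask whether $f$ is admissible. Typically it is not. There is then a predictor that is strictly better than $f$ on the training distribution, under every shift intervention on the covariates, and under every intervention on the exogenous variables. It uses no bound on the strength of the interventions and no test data beyond the point at which it predicts. Linear Gaussian models and models with a single covariate, from which much of the intuition in this area is drawn, are among the exceptions.

\subsection{Further related work}

Worst-case optimality of causal and invariant predictors has been established in several settings \cite{rojas,CPJGP,bcf,kuehne}, and the most predictive invariant function is the target of many methods \cite{irm,bcf,invdiv}. For shifts in nonlinear confounded models, the closest result is that the boosted control function is minimax \cite{bcf}. Our results are consistent with these guarantees, but they show that such a predictor can be improved in all environments at once. Known ways of profiting from unstable features use a sample from the test distribution \cite{eastwood} or, as in the classical work \cite{bickel}, accept a larger worst-case risk.

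Mathematically, the closest work concerns the estimation of one coordinate of a location vector, which is the special case $U=V_1$ of the problem below. Stein conjectured in 1960 that the best invariant estimator is admissible in dimension at most three and can be inadmissible from dimension four on \cite{JS}. Portnoy \cite{portnoy} gave examples. Berger proved admissibility for $d\le3$ \cite{bergerA}, and inadmissibility for $d\ge4$ under a condition on the structure of the moments \cite{bergerI}. The threshold four and the parabolic scaling behind it are thus due to these authors. Brown \cite{brown} describes the general link between admissibility and differential inequalities, and Johnstone \cite{johnstone} found a related effect for loss estimation in dimension five. To our knowledge, the inadmissibility proofs in these one-dimensional prediction problems rely on a definite quadratic form of mixed third moments. Theorem~\ref{thm:four} needs no definiteness, and Theorem~\ref{thm:rank} applies even when all third moments vanish.

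We borrow tools from other areas: the restriction method of Tomas, Stein and Strichartz \cite{tomas,strichartz}, used in the spirit of \cite{KRS}, and the norm minimization of Kempf and Ness \cite{KN}, whose connection with slice rank appears in \cite{derksen,KP}.

\subsection{Contribution and structure}

There are three main results.
(1) A rank condition on third moments, which holds generically for $d\ge4$, implies that $f$ is strictly dominated (Section~\ref{sec:four}).
(2) In any model with finite moments, admissibility of $f$ forces the confounding to have bounded rank at every order (Section~\ref{sec:rank}). This yields a characterization of the normal distribution.
(3) With many confounders, a constant fraction or even all of the excess risk of $f$ can be removed at no cost in robustness (Section~\ref{sec:size}).

Section~\ref{sec:framework} sets up the problem, and Section~\ref{sec:adm} describes models in which $f$ is admissible. Section~\ref{sec:learn} shows that the improvement can be learned from data. The proofs are collected in Appendix~\ref{app}.

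\section{Framework}\label{sec:framework}

\subsection{Model}

We use the structural causal model of \cite{CPJGP},
\begin{equation}\label{eq:scm}
A:=\ep_A,\qquad H:=\ep_H,\qquad X:=g(A)+h_2(H,\ep_X),\qquad Y:=f(X)+h_1(H,\ep_Y),
\end{equation}
with jointly independent noise variables, an exogenous vector $A$, a hidden vector $H$, covariates $X\in\R^d$ and a real response $Y$. The functions are measurable and otherwise arbitrary. We write
\[
V:=h_2(H,\ep_X),\qquad U:=h_1(H,\ep_Y),\qquad \sigma^2:=\E[U^2].
\]
These variables are called $\xi_X$ and $\xi_Y$ in \cite{CPJGP}. Their dependence is the confounding. We make one assumption throughout.

\begin{ass}[Moments]\label{ass:mom}
$U$ and $V$ have mean zero and finite moments of all orders.
\end{ass}

\subsection{Interventions}

We consider all interventions on $A$ and all shift interventions on $X$, which add an independent random vector to the assignment of $X$. Under each of them, and under the training distribution,
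\[
X=S+V,\qquad Y=f(X)+U,
\]
for some random vector $S$ that is independent of $(U,V)$. The risk of a Borel predictor $\fs$ is then $\E[R_S(\fs)]$, where
\[
R_s(\fs):=\E\big[(f(V+s)+U-\fs(V+s))^2\big],\qquad s\in\R^d .
\]
It therefore suffices to compare predictors under deterministic shifts. The causal function has $R_s(f)=\sigma^2$ for all $s$. We call
\begin{equation}\label{eq:gain}
G_\phi(s):=R_s(f)-R_s(f+\phi)=\E\big[2U\phi(V+s)-\phi(V+s)^2\big]
\end{equation}
the \emph{gain} of a correction $\phi$. It is concave in $\phi$ and depends neither on $f$ nor on $g$.

\subsection{Admissibility}

\begin{defi}[Admissibility and strict domination]
The causal function is \emph{admissible} if $G_\phi\ge0$ on $\R^d$ implies $\phi=0$ Lebesgue almost everywhere. It is \emph{strictly dominated} by $f+\phi$ if $G_\phi(s)>0$ for all $s\in\R^d$.
\end{defi}

If $V$ has a density, this is the usual notion of admissibility, by strict convexity of the loss. The two properties exclude each other, since $\phi=0$ almost everywhere gives $G_\phi=0$ almost everywhere. A strictly dominating predictor has smaller risk than $f$ on the training distribution and under each of the above interventions, whatever $g$ does outside the training support of $A$.

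\section{Minimax solutions and admissibility}\label{sec:adm}

We begin with the models in which the trade-off is real.

\begin{prop}[Low-dimensional confounding]\label{prop:adm}
The causal function is always minimax, that is, $\sup_sR_s(\fs)\ge\sigma^2$ for every $\fs$. Suppose further that $V=Z+W$, where $Z$ has finite moments of all orders and takes values in a linear subspace $\cS$. Then $f$ is admissible in each of the following cases.
\begin{itemize}
\item[(a)] For some $k\ge1$, $\dim\cS\le2k$ and $\E[Up(Z)\mid W]=0$ for all polynomials $p$ of degree less than $k$.
\item[(b)] $\dim\cS=3$, $\E[U\mid W]=0$, and $\E[UZ\mid W]$ lies in a fixed one-dimensional subspace of $\cS$.
\end{itemize}
\end{prop}

Admissibility thus means that $f$ is the unique minimax solution. The proof uses Blyth's method \cite{blyth}. For $U=V_1$ and $W=0$, part (b) is due to Berger \cite{bergerA}.

Three cases are worth noting. First, $f$ is admissible whenever $d\le3$ (take $W=0$). Second, it is admissible if $V=\Gamma H+\ep_X$ with centered $H$ and a matrix $\Gamma$ of rank at most three (take $W=\ep_X$). Third, it is admissible in every dimension if $(U,V)$ is jointly Gaussian. Here one takes $k=1$, lets $\cS$ be spanned by $\E[UV]$, and lets $W$ be the projection of $V$ onto $\cS^\perp$.

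\section{Inadmissibility of the causal function}\label{sec:inadm}

Our conditions are stated in terms of the homogeneous polynomials
\[
P_j(\omega):=\E\big[U(\omega^\top V)^j\big],\qquad\omega\in\R^d .
\]
In particular, $P_1(\omega)=b^\top\omega$ and $P_2(\omega)=\omega^\top B\omega$, where $b:=\E[UV]$ and $B:=\E[UVV^\top]$. Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
model & causal function & result\\
\midrule
$d\le3$, or $(U,V)$ Gaussian & admissible & Proposition~\ref{prop:adm}\\
$d\ge4$, generic $(b,B)$ & strictly dominated & Theorem~\ref{thm:four}\\
large confounding rank of some order & strictly dominated & Theorem~\ref{thm:rank}\\
many skewed or uniform confounders & strictly dominated, large gain & Theorem~\ref{thm:size}\\
\bottomrule
\end{tabular}
\caption{Status of the causal function under shifts of unlimited strength.}\label{tab}
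\end{table}

\subsection{Four covariates suffice}\label{sec:four}

\begin{theorem}[Generic inadmissibility]\label{thm:four}
Assume that $b\ne0$ and that the restriction of the quadratic form $P_2$ to the hyperplane $b^\perp$ has rank at least three. Then $f$ is strictly dominated by $f+\phi$, for a smooth function $\phi$ that is bounded together with all its derivatives.
\end{theorem}

For $d\ge4$, the hypothesis holds whenever $\det\big(\begin{smallmatrix}0&b^\top\\ b&B\end{smallmatrix}\big)\neq0$, and hence outside a proper algebraic set of pairs $(b,B)$. For example, take any model in which $V$ has a density, and replace $U$ by $U+p(V)$, where $p$ is a polynomial of degree at most two with $\E[p(V)]=0$. The map $p\mapsto(b,B)$ is an affine bijection, so $f$ is strictly dominated for almost every $p$. By Proposition~\ref{prop:adm}, the dimension four cannot be lowered.

To see where the condition comes from, expand \eqref{eq:gain} for a slowly varying $\phi$:
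\[
G_\phi\approx2b^\top\nabla\phi+\operatorname{tr}(B\nabla^2\phi)-\phi^2 .
\]
The direction $b$ plays the role of time. If $P_2$ is definite on $b^\perp$, positivity of the right-hand side is a semilinear heat inequality. If it is indefinite, there is no maximum principle and no positive fundamental solution. The proof instead uses the curvature of the zero set of $\omega\mapsto\E[Ue^{i\omega^\top V}]$, and it treats all signatures at once.

A simple example is the linear model with $V_j=H_j+\ep_j$ for $j\le4$ and $U=H_1+\dots+H_4+\ep_Y$, where the $H_j$ are i.i.d.\ with $\E[H_1^3]\ne0$. Here $B$ is a nonzero multiple of the identity. The theorem also applies to descendants of the response. Let $Y$ be standard normal, with children $X_j:=Y^j+\ep_j+s_j$ for $j\le5$. This is of the form \eqref{eq:scm} with $f=0$ and $U=Y$. In the basis of Hermite polynomials of degrees $2,\dots,5$, the form $P_2$ on $b^\perp$ is tridiagonal with zero diagonal and nonzero off-diagonal entries, so it has signature $(2,2)$. Discarding the children is therefore inadmissible, although each of them can be shifted arbitrarily.

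\subsection{Admissibility forces confounding of low rank}\label{sec:rank}

Theorem~\ref{thm:four} is silent on many natural models. For example, $B=0$ whenever $(U,V)$ is symmetric. The next result covers all models.

\begin{defi}[Confounding rank]
The \emph{confounding rank of order $k$}, denoted by $\rho_k$, is the smallest codimension of a linear subspace of $\R^d$ on which $P_1,\dots,P_k$ all vanish.
\end{defi}

In words, $\rho_k$ directions must be projected out of $V$ before $U$ is uncorrelated with every polynomial of degree at most $k$ in what remains. For a single form, this codimension is known as the slice rank. Jointly Gaussian models have $\rho_k\le1$ for all $k$.

\begin{theorem}[Structure of admissible models]\label{thm:rank}
For every $k$ there is a constant $C(k)$, depending on $k$ only, with the following property. If $\rho_k>C(k)$, then there are $c>0$ and a smooth function $\phi$, bounded together with all its derivatives, such that
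\[
G_\phi(s)\ge c\,(1+|s|)^{-2k}\qquad\text{for all }s\in\R^d .
\]
In particular, if $f$ is admissible, then $\rho_k\le C(k)$ for every $k$.
\end{theorem}

For polynomial confounding, this characterizes admissibility up to the value of the constant. Indeed, let $V$ be Gaussian and let $\E[U\mid V]$ be a polynomial of degree at most $k$. The conditional mean of $U$ given a projection of $V$ is then also such a polynomial. So $f$ is admissible if $\rho_k\le2$, by Proposition~\ref{prop:adm}(a), and it is strictly dominated if $\rho_k>C(k)$.

The constant has to grow with $k$. For even $k$, let $V$ be standard normal in $\R^{2k}$, and let $U$ be the component of $|V|^k$ in the $k$th Wiener chaos. Then $\rho_k=2k$, and $f$ is admissible by Proposition~\ref{prop:adm}(a).

We now apply the theorem to models with many independent sources of confounding,
\begin{equation}\label{eq:block}
V=(V_1,\dots,V_d),\qquad U=\frac1{\sqrt d}\sum_{j=1}^d\eta_j+\ep_Y .
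\end{equation}
Here the pairs $(V_j,\eta_j)$ are i.i.d.\ and centered, $\ep_Y$ is centered and independent of them, and the laws of $(V_1,\eta_1)$ and $\ep_Y$ do not depend on $d$. We speak of the \emph{linear case} if $V_j=\eta_j=H_j$.

\begin{cor}[Only Gaussian confounders yield a trade-off in all dimensions]\label{cor:gauss}
In the linear case of \eqref{eq:block}, $f$ is admissible for every $d$ if $H_1$ is Gaussian. Otherwise, $f$ is strictly dominated for all sufficiently large $d$.
\end{cor}

In classical terms, let $X_j=s_j+H_j$ with unrelated means $s_j$ and i.i.d.\ centered errors that have all moments. Then $\sum_jX_j$ is an admissible estimator of $\sum_js_j$ for all $d$ if and only if the errors are normal. Kagan, Linnik and Rao \cite{KLR} proved the analogous statement for a common mean. In that problem the residuals $X_j-\bar X$ are ancillary and provide the improvement, whereas here the shifts act transitively on the sample space.

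\subsection{The size of the improvement}\label{sec:size}

The gains constructed so far may be small. With many covariates, they can be large.

\begin{theorem}[Large gains at no cost in robustness]\label{thm:size}
Consider \eqref{eq:block} with bounded $(V_1,\eta_1)$. Let $\psi\in C^2(\R)$ have a bounded second derivative, and assume that
\[
\E[\psi(V_1)]=0,\qquad\E[\psi(V_1)^2]=1,\qquad\mu(t):=\E[\psi(V_1+t)]\ge0\ \text{ for all }t\in\R,
\]
and that $\kappa:=\E[\eta_1\psi(V_1)]\ne0$. Then, for every $\ep>0$ and all sufficiently large $d$, there is a function $\phi$ with
\[
G_\phi(s)>0\ \text{ for all }s\in\R^d,\qquad\quad G_\phi(s)\ge\kappa^2/2-\ep\ \text{ for all }|s|\le d^{1/5}.
\]
If $\mu\equiv0$, the same holds with $\kappa^2$ in place of $\kappa^2/2$.
\end{theorem}

We give two examples, both in the linear case.

\paragraph{Skewed confounders}
Let $\var(H_1)=1$, so that confounding contributes $1$ to the risk of $f$, and let $\E[H_1^3]\neq0$. The choice $\psi(v)\propto v^2-1$ gives an asymptotic gain of
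\[
\frac{(\E[H_1^3])^2}{2(\E[H_1^4]-1)} .
\]
This is close to $1/4$ for a standardized exponential distribution truncated far out in the tail. The correction exploits that a shift can only increase the expected value of $|X|^2$.

\paragraph{Uniform confounders}
Let $H_1$ be uniform on $(-\pi,\pi)$, and let $\psi$ be a normalized partial sum of the Fourier series of $v\mapsto v$ on this interval. Then $\mu\equiv0$ by periodicity, and $\kappa^2$ can be made arbitrarily close to $\var(H_1)=\pi^2/3$. For large $d$, one predictor $\fs$ therefore satisfies
\[
R_s(\fs)\le\var(\ep_Y)+\ep\ \text{ for }|s|\le d^{1/5},\qquad
R_s(\fs)<R_s(f)=\var(\ep_Y)+\pi^2/3\ \text{ for all }s .
\]
No predictor has risk below $\var(\ep_Y)$, even if it knows the shift. If $|g(A)|\le d^{1/5}$ during training, $\fs$ is thus within $\ep$ of the regression function on the training distribution, and it is better than $f$ under every intervention that we consider. The ratio of the training risks of $f$ and $\fs$ can be arbitrarily large.

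\subsection{Other invariant predictors and other losses}

Suppose that all shifts, including $g(A)$, lie in a subspace $\cS$. Write $x=x^{\cS}+x^\perp$. The benchmark is then the boosted control function $f(x)+\E[U\mid V^\perp=x^\perp]$ of \cite{bcf}, whose residual is $\tilde U=U-\E[U\mid V^\perp]$. Adding $\phi(x^{\cS})$ to it yields the gain \eqref{eq:gain} for the pair $(\tilde U,V^{\cS})$. Theorems~\ref{thm:four} and~\ref{thm:rank}, applied to this pair, give conditions under which the boosted control function is strictly dominated.

The same two theorems extend to any loss $\ell(Y-\fs(X))$ such that $\ell'$ is $L$-Lipschitz and $\E[\ell'(U)]=0$. Since $\ell(U)-\ell(U-\phi)\ge\ell'(U)\phi-L\phi^2/2$, it suffices to apply them with $\ell'(U)/L$ in place of $U$.

\section{Learning improved predictors from data}\label{sec:learn}

The gain depends only on the law $Q$ of $(U,V)$. Since $V=X-\E[X\mid A]$ and $U=Y-f(X)$, a dominating predictor is identified from the training distribution whenever $f$ is. Moreover, every shift can be simulated from the residuals.

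Let $\hat Q_n$ be an estimate of $Q$, such as the empirical law of estimated residuals, and let $\hat G_\phi$ be \eqref{eq:gain} computed under $\hat Q_n$. Fix a distribution $\nu$ of shifts under which we wish to do well. Let $\Phi_L$ be the class of $L$-Lipschitz functions bounded by $L$, and put
\[
\Lambda_L:=\sup\Big\{\int G_\phi\,d\nu:\ \phi\in\Phi_L,\ G_\phi\ge0\text{ on }\R^d\Big\}.
\]
Under the conditions of Theorem~\ref{thm:four} or~\ref{thm:rank}, $\Lambda_L>0$ for every $L>0$, because $G_{t\phi}\ge tG_\phi$ for $t\in[0,1]$.

\begin{prop}[Consistency]\label{prop:learn}
Let $\delta_n\downarrow0$, and assume that the Wasserstein distance satisfies $W_2(\hat Q_n,Q)=o_P(\delta_n)$. Let $\hat\phi$ maximize $\int\hat G_\phi\,d\nu$, up to an error $\delta_n$, among all $\phi\in\Phi_L$ with $\hat G_\phi\ge-\delta_n$ on $\R^d$. Then, with probability tending to one,
\[
\sup_{s\in\R^d}R_s(f+\hat\phi)\le\sigma^2+2\delta_n,\qquad\int R_s(f+\hat\phi)\,d\nu(s)\le\sigma^2-\Lambda_L+3\delta_n .
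\]
\end{prop}

The cost in robustness vanishes with the sample size, while the gain does not. Replacing $f$ by an estimate $\hat f$ adds at most $\|(\hat f-f)(V+s)\|_{L^2}$ to the square root of the risk at $s$. This is the extrapolation error of $\hat f$ itself, for which the assumptions discussed in \cite{CPJGP} remain relevant.

\section{Discussion and future work}

Under shifts of unlimited strength, the causal function is minimax, but typically it is not the only minimax solution. Since its risk is constant, every other minimax solution is at least as good under every shift. Requiring an invariant risk can therefore cost a large amount of accuracy without adding protection against shifts.

The class of interventions matters for this conclusion. If hard interventions $X:=x$ are allowed, then any predictor with $\fs(x)\ne f(x)$ loses under one of them. Our results concern the additive perturbations that underlie anchor regression, boosted control functions and all interventions on $A$ in \eqref{eq:scm}.

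Several questions remain open. We have not classified the non-generic models whose confounding ranks are small. The constant $C(k)$ from our proof grows very quickly, whereas our lower bound is $2k$ for even $k$. We also do not know the largest possible gain in a fixed dimension. Finally, the estimator of Section~\ref{sec:learn} is not designed to be computationally efficient, and the explicit correction \eqref{eq:phi1} may be a better starting point for a practical method.

\appendix
\section{Proofs}\label{app}

We write $\br{x}:=1+|x|$, so that $\br{x+y}^{-1}\le\br{x}^{-1}\br{y}$. The positive constants $c$ and $C$ may change from line to line.

\subsection{Proof of Proposition~\ref{prop:adm}}

\begin{proof}
Let $G_\phi\ge0$ on $\R^d$. Then $\|\phi(V+s)\|_{L^2}\le2\sigma$ for all $s$. Enlarging $\cS$ if it is trivial, we identify it with $\R^n$, $n\ge1$. Put $\pi(x):=(1+|x|^2)^{-n}$. This function is integrable, and it satisfies $|\nabla^j\pi|\le C_j\pi$ and $\pi(x+y)\le C\br{y}^{2n}\pi(x)$. Let $R\ge1$.

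In case (a), put $\pi_R(x):=\pi(x/R)$ and $\ep_R:=R^{-k}$, and let $p_R(x,\cdot)$ be the Taylor polynomial of degree $k-1$ of $z\mapsto\pi_R(x-z)$ at zero. In case (b), take the fixed line as the first axis, and put
\[
\pi_R(x):=\pi\Big(\frac{x_1}{R^2},\frac{x_2}R,\frac{x_3}R\Big),\quad\ep_R:=R^{-2},\quad p_R(x,z):=\pi_R(x)-z_2\partial_2\pi_R(x)-z_3\partial_3\pi_R(x).
\]
In both cases, $\E[Up_R(x,Z)\mid W]=0$, and Taylor's theorem gives
\begin{equation}\label{eq:taylor}
|\pi_R(x-z)-p_R(x,z)|\le C\ep_R\br{z}^C\pi_R(x-z).
\end{equation}

Fix $y\in\R^d$. For $x\in\cS$, let $F(x):=\phi(y+W+x)$, which is a function of $W$. Put
\[
N_R:=\E\int_{\cS}F(x)^2\pi_R(x-Z)\,dx\le4\sigma^2\int\pi_R .
\]
Substituting $x=Z+z$ and subtracting the term with conditional mean zero, we obtain
\begin{align}
0\le\int_{\cS}G_\phi(y+z)\pi_R(z)\,dz
&=2\,\E\int UF(x)\big(\pi_R(x-Z)-p_R(x,Z)\big)\,dx-N_R\notag\\
&\le C\ep_R\,\E\int|U|\br{Z}^C|F(x)|\,\pi_R(x-Z)\,dx-N_R\label{eq:blyth1}\\
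&\le C\ep_R\Big(\int\pi_R\Big)^{1/2}N_R^{1/2}-N_R.\label{eq:blyth2}
\end{align}
All integrals converge absolutely, by \eqref{eq:taylor} and the Cauchy--Schwarz inequality.

The bound on $\dim\cS$ in case (a) has not yet been used. In any model we may thus take $\cS=\R^d$, $W=0$ and $k=1$. Then \eqref{eq:blyth2} is at most $CR^{-2}\int\pi_R$, so that $\inf_sG_\phi(s)=0$. This proves that $f$ is minimax.

Under (a) or (b), $\ep_R^2\int\pi_R$ is bounded in $R$, and \eqref{eq:blyth2} shows that $N_R$ is bounded. Since $\pi_R\uparrow1$, we get $N_R\uparrow N_\infty:=\E\int F^2<\infty$. Splitting the integral in \eqref{eq:blyth1} at $|x|=a$ gives
\[
N_R\le C\ep_R\,a^{n/2}N_\infty^{1/2}+C\Big(\E\int_{|x|>a}F^2\Big)^{1/2}.
\]
Letting $R\to\infty$ and then $a\to\infty$ yields $N_\infty=0$. This holds for every $y$, and integrating over $y\in\R^d$ shows that $\phi=0$ almost everywhere.
\end{proof}

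\subsection{Proof of Theorem~\ref{thm:four}}

We use the following standard fact \cite[Chapter~VIII, \S3]{steinHA}. If $q$ is smooth and real-valued and has a nonsingular Hessian on the support of $\chi\in C_c^\infty(\R^3)$, then
\begin{equation}\label{eq:disp}
\sup_{y\in\R^3}\Big|\int e^{i(y^\top\zeta+\lambda q(\zeta))}\chi(\zeta)\,d\zeta\Big|\le C\br{\lambda}^{-3/2}\qquad\text{for all }\lambda\in\R .
\end{equation}
By the spectrum of a function we mean the set outside of which its Fourier transform vanishes.

\begin{proof}
Choose $e_0$ with $e_0^\top b=1$, and $e_1,e_2,e_3\in b^\perp$ spanning a three-dimensional space on which $P_2$ is nondegenerate. We let $\phi$ depend on $x$ only through $(e_j^\top x)_{j=0}^3$. We may thus assume that $d=4$, that $b=(1,0,0,0)$, and that the lower right $3\times3$ block $B_0$ of $B$ is nonsingular.

The operator $\mathcal L\phi(s):=\E[U\phi(s+V)]$ is bounded on every $L^p(\R^4)$. It is the Fourier multiplier with the smooth symbol $m(\omega):=\E[Ue^{i\omega^\top V}]$. We construct a right inverse of $\mathcal L$ at low frequencies, and then solve a fixed point equation.

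\textbf{Step 1: the set where $m$ is small.}
Write $\omega=(\tau,\zeta)\in\R\times\R^3$. We have $m(0)=0$, $\nabla m(0)=ib$ and $\nabla^2m(0)=-B$. By the implicit function theorem, there is a smooth function $\tau_0$ near zero with $\operatorname{Im}m(\tau_0(\zeta),\zeta)=0$, $\tau_0(0)=0$ and $\nabla\tau_0(0)=0$. The function $q(\zeta):=m(\tau_0(\zeta),\zeta)$ is real, and $\nabla^2q(0)=-B_0$.

Choose an open interval $I$ and an open ball $D$, both centered at zero, so small that the following hold. On $\Omega:=I\times D$ we have $|m|\le1$ and $\partial_\tau\operatorname{Im}m\ge1/2$. Further, $\tau_0(D)\subseteq I$, and $q$ is defined and has a nonsingular Hessian on $2D$. For $0<\delta\le1$, put $E_\delta:=\{\omega\in\Omega:|m(\omega)|\le\delta\}$. Since $m$ is Lipschitz,
\begin{equation}\label{eq:geom}
(\tau,\zeta)\in E_\delta\quad\Longrightarrow\quad|\tau-\tau_0(\zeta)|\le2\delta\ \text{ and }\ |q(\zeta)|\le C\delta .
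\end{equation}

\textbf{Step 2: a restriction estimate.}
We claim that
\begin{equation}\label{eq:restr}
\|u\|_8\le C\delta^{7/8}\|u\|_2\qquad\text{for all }u\in L^2(\R^4)\text{ with spectrum in }E_\delta .
\end{equation}
Let $\chi\in C_c^\infty(2D)$ be nonnegative and equal to one on $D$. By \eqref{eq:disp} and Riesz--Thorin interpolation with the $L^2$ bound, the multiplier $\chi e^{i\lambda q}$ maps $L^{8/7}(\R^3)$ to $L^8(\R^3)$ with norm at most $C\br{\lambda}^{-9/8}$. This bound is integrable in $\lambda$. Hence the nonnegative multiplier
\[
a:=\chi e^{-q^2/(2\delta^2)}=\frac\delta{\sqrt{2\pi}}\int e^{-\delta^2\lambda^2/2}\,\chi e^{i\lambda q}\,d\lambda
\]
maps $L^{8/7}$ to $L^8$ with norm at most $C\delta$. By the $TT^*$ identity, $\sqrt a$ maps $L^2$ to $L^8$ with norm at most $C\delta^{1/2}$.

For each $t\in\R$, the spectrum of $u(t,\cdot)$ lies in $\{\zeta\in D:|q(\zeta)|\le C\delta\}$, where $a\ge c$. With $N(t):=\|u(t,\cdot)\|_2$, it follows that $\|u(t,\cdot)\|_8\le C\delta^{1/2}N(t)$. By \eqref{eq:geom}, the Cauchy--Schwarz inequality in $\tau$ and Plancherel's theorem, $\sup_tN(t)^2\le C\delta\|u\|_2^2$. Also, $\int N^2=\|u\|_2^2$. Therefore
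\[
\|u\|_8^8\le C\delta^4\int N(t)^8\,dt\le C\delta^7\|u\|_2^8,
\]
which is \eqref{eq:restr}. By duality, the multiplier $\mathbf 1_{E_\delta}$ maps $L^{8/7}(\R^4)$ to $L^2(\R^4)$ with norm at most $C\delta^{7/8}$.

\textbf{Step 3: inverting $\mathcal L$.}
Let $K_0\ge0$ be a nonzero Schwartz function with spectrum in a compact subset of $\Omega$, and put $K:=K_0*\br{\cdot}^{-5}$. Then $K\in L^1\cap L^\infty$, $K\ge c\br{\cdot}^{-5}$, and $\hat K$ is bounded and supported in the same compact set. For $j\ge0$ and $\delta=2^{-j}$, let $T_j$ be the multiplier
\[
\frac{\hat K}{m}\,\mathbf 1\{\delta/2<|m|\le\delta\}.
\]
Its symbol is bounded by $C/\delta$ and vanishes outside $E_\delta$. By Step~2,
\[
\|T_jw\|_2\le C\delta^{-1/8}\|w\|_{8/7},\qquad\|T_jw\|_8\le C\delta^{3/4}\|w\|_{8/7}.
\]
Since $\frac7{16}=\frac56\cdot\frac12+\frac16\cdot\frac18$, H\"older's inequality gives
\[
\|T_jw\|_{16/7}\le C\delta^{-5/48+6/48}\|w\|_{8/7}=C\,2^{-j/48}\|w\|_{8/7}.
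\]
Thus $T:=\sum_jT_j$ is bounded from $L^{8/7}$ to $L^{16/7}$. It preserves real functions, because $m(-\omega)=\overline{m(\omega)}$. The function $K*w-\mathcal L\sum_{j<J}T_jw$ is obtained from $w$ by the multiplier $\hat K\mathbf 1_{E_{2^{-J}}}$, so it tends to zero in $L^2$ by Step~2. Hence
\begin{equation}\label{eq:inverse}
\mathcal LTw=K*w .
\end{equation}
The function $Tw$ has compact spectrum, so it equals its convolution with a Schwartz function. It is therefore smooth and bounded together with all its derivatives. Both sides of \eqref{eq:inverse} are continuous, and the identity holds at every point.

\textbf{Step 4: the fixed point.}
For real $w\in L^{8/7}$, let $F_w(s):=\E[(Tw)(s+V)^2]$. Then $F_0=0$ and
\[
\|F_w-F_{w'}\|_{8/7}\le\|T\|^2\,\|w+w'\|_{8/7}\,\|w-w'\|_{8/7}.
\]
For small $\ep>0$, the map $w\mapsto\ep e^{-|\cdot|^2}+F_w$ is thus a contraction of a small ball of $L^{8/7}$ into itself. Its fixed point satisfies $w>F_w\ge0$.

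The continuous function $F_w$ has compact spectrum, so $F_w=\vartheta*F_w$ for a Schwartz function $\vartheta$. There is a constant $C_0$ with $|\vartheta|\le C_0K$, and hence $F_w\le C_0K*F_w\le C_0K*w$ everywhere. For $\phi:=Tw/C_0$, \eqref{eq:inverse} now gives
\[
G_\phi=\frac2{C_0}K*w-\frac1{C_0^2}F_w\ge\frac1{C_0}K*w>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$ under the standard Gaussian measure on $\R^n$. We first show that, in suitable coordinates, a form of large slice rank depends only weakly on each direction.

\begin{lemma}[Scaling]\label{lem:scale}
For all $k\ge1$ and $\tau\in(0,1)$ there is an integer $r=r(k,\tau)$ with the following property. Let $P$ be a real homogeneous polynomial of degree $k$ on $\R^n$ that vanishes on no subspace of codimension at most $r$. Then there is an invertible matrix $J$ with $\|J\|_{\mathrm{op}}\le1$ such that $Q:=P\circ J$ satisfies $\|\partial_vQ\|\le\tau\|Q\|$ for all unit vectors $v$.
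\end{lemma}

\begin{proof}
Put $a_0:=1$ and $a_l:=k^2a_{l-1}^2/\tau^2$ for $1\le l\le k$. Let $\theta:=\tau^2/2$, and choose an integer $r>k\sum_la_l/\theta$. The hypothesis implies $n>r$. For a polynomial $Q$, let $Q_l$ be its orthogonal projection onto the sum of the Wiener chaoses of order at least $l$. On the invertible matrices with $\|J\|_{\mathrm{op}}\le1$, consider
\[
\Psi(J):=\sum_{l=0}^ka_l\log\|(P\circ J)_l\|-\theta\log|\det J| .
\]

We first show that $\Psi$ attains its minimum. By compactness of the Grassmannian, there is $c>0$ such that every subspace of codimension $r$ contains a unit vector $x$ with $|P(x)|\ge c$. Let $\sigma_1\le\dots\le\sigma_n\le1$ be the singular values of $J$. The image of the unit ball under $J$ contains the ball of radius $\sigma_{r+1}$ of a subspace of codimension $r$, and $|\det J|\le\sigma_{r+1}^r$. Hence
\[
\sup_{|x|\le1}|P(Jx)|\ge c\,\sigma_{r+1}^k\ge c\,|\det J|^{k/r}.
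\]
The map $Q\mapsto\|Q_k\|$ is a norm on the finite-dimensional space of forms of degree $k$. So $\|(P\circ J)_l\|\ge\|(P\circ J)_k\|\ge c'|\det J|^{k/r}$, with $c'$ independent of $J$. By the choice of $r$, $\Psi(J)\to\infty$ as $\det J\to0$, and a minimizer $J$ exists. Put $Q:=P\circ J$.

Fix a unit vector $v$. For $t\ge0$, the matrix $J\exp(-tvv^\top)$ is again feasible. The derivative of $\Psi$ along this path at $t=0$ is nonnegative, which means that
\begin{equation}\label{eq:foc}
\sum_{l=0}^ka_l\,\frac{\big(Q_l,(v^\top x)\partial_vQ\big)}{\|Q_l\|^2}\le\theta .
\end{equation}
Under the Gaussian measure, multiplication by $v^\top x$ equals $\partial_v+\partial_v^*$, so $(v^\top x)\partial_v=\partial_v^*\partial_v+\partial_v^2$. The operator $\partial_v$ lowers the order of a chaos by one, and it has norm at most $\sqrt k$ on polynomials of degree at most $k$. Consequently,
\[
\big(Q_l,(v^\top x)\partial_vQ\big)=\|\partial_vQ_l\|^2+(Q_l,\partial_v^2Q_{l+2})\ge\|\partial_vQ_l\|^2-\sqrt k\,\|Q_l\|\,\|\partial_vQ_{l+1}\| .
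\]
Let $e_l:=\|\partial_vQ_l\|/\|Q_l\|$ for $l\le k$, and $e_{k+1}:=0$. Using $\|Q_{l+1}\|\le\|Q_l\|$ in \eqref{eq:foc} and completing squares, we get
\[
\theta\ge\sum_{l=0}^ka_l\big(e_l^2-\sqrt k\,e_{l+1}\big)=e_0^2+\sum_{l=1}^k\big(a_le_l^2-\sqrt k\,a_{l-1}e_l\big)\ge e_0^2-\sum_{l=1}^k\frac{k\,a_{l-1}^2}{4a_l}=e_0^2-\frac{\tau^2}4 .
\]
Thus $e_0\le\tau$.
\end{proof}

\begin{lemma}[A strict supersolution]\label{lem:super}
For every $k\ge1$ there is $\tau_k\in(0,1)$ with the following property. Let $P\ne0$ be a real homogeneous polynomial of degree $k$ on $\R^n$ with $\|\partial_vP\|\le\tau_k\|P\|$ for all unit vectors $v$. Then there is a smooth function $u:\R^n\to\R$ with
\[
P(\partial)u(x)\ge c\br{x}^{-2k}\qquad\text{and}\qquad|\nabla^ju(x)|\le C_j\br{x}^{-k-j}\ \text{ for all }j\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|P\|=1$. Let $N$ be standard normal in $\R^n$, and define the real Schwartz function $u_0(x):=(-1)^kP(\partial)e^{-|x|^2/2}$. Since $e^{-|x|^2/2}=\E[e^{ix^\top N}]$, we have
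\[
P(\partial)u_0(x)=\E\big[P(N)^2e^{ix^\top N}\big].
\]
Write $x=|x|v$. Expand $P(y)=\sum_{j=0}^k\mathrm h_j(v^\top y)p_j(y)$, where the $\mathrm h_j$ are the orthonormal Hermite polynomials and each $p_j$ depends only on the component of $y$ orthogonal to $v$. Then $\sum_j\|p_j\|^2=1$ and $\sum_jj\|p_j\|^2=\|\partial_vP\|^2\le\tau_k^2$. Hence
\[
\E[P(N)^2\mid v^\top N=z]-1=\sum_{j,l}(p_j,p_l)\,\mathrm h_j(z)\mathrm h_l(z)-1
\]
is a polynomial of degree at most $2k$ whose coefficients are bounded by $\tau_k$ times a constant that depends only on $k$. Integrating it against $e^{i|x|z}$ under the standard normal law gives
\[
\big|P(\partial)u_0(x)-e^{-|x|^2/2}\big|\le\alpha_k\tau_k\br{x}^{2k}e^{-|x|^2/2},
\]
where $\alpha_k\ge1$ depends only on $k$. The constant
\[
\beta_k:=\sup_{a>0}\frac{\int_0^at^{2k-1}(1+t)^{2k}e^{-t^2/2}\,dt}{\int_0^at^{2k-1}e^{-t^2/2}\,dt}
\]
is finite. We choose $\tau_k:=1/(2\alpha_k\beta_k)$ and put $u(x):=\int_0^1t^{k-1}u_0(tx)\,dt$. Then
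\[
P(\partial)u(x)=\int_0^1t^{2k-1}\big(P(\partial)u_0\big)(tx)\,dt\ge\frac12\int_0^1t^{2k-1}e^{-t^2|x|^2/2}\,dt\ge c\br{x}^{-2k}.
\]
Finally, $|\nabla^ju(x)|\le\int_0^1t^{k+j-1}|\nabla^ju_0|(tx)\,dt\le C_j\br{x}^{-k-j}$, since $u_0$ is a Schwartz function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $r_j:=r(j,\tau_j)$ and $C(k):=r_1+\dots+r_k$. Starting from $E_0:=\R^d$, choose for as long as possible a subspace $E_j\subseteq E_{j-1}$, of codimension at most $r_j$ in $E_{j-1}$, on which $P_j$ vanishes. If $\rho_k>C(k)$, this fails at some $j\le k$. Then $P_1,\dots,P_{j-1}$ vanish on $E_{j-1}$, and the restriction of $P_j$ to $E_{j-1}$ satisfies the hypothesis of Lemma~\ref{lem:scale}.

Let $J$ be the resulting matrix and $\Pi$ the orthogonal projection onto $E_{j-1}\cong\R^n$. We let $\phi$ depend on $x$ only through $J^\top\Pi x$. This replaces $V$ by $J^\top\Pi V$ and each $P_l$ by $P_l\circ J$, and it does not increase the length of the shift. We may therefore assume that $P_1=\dots=P_{j-1}=0$ and that $P:=P_j/j!$ satisfies the hypothesis of Lemma~\ref{lem:super}. Let $u$ be the function from that lemma, and put
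\[
\phi(x):=\ep R^{-j}u(x/R),\qquad R\ge1 .
\]
Expand $\phi(s+V)$ around $s$ to order $j$, multiply by $U$ and take expectations. The terms of order less than $j$ vanish, and the term of order $j$ is $P(\partial)\phi(s)$. The remainder is at most
\[
C\ep R^{-2j-1}\,\E\Big[|U||V|^{j+1}\sup_{0\le t\le1}\br{(s+tV)/R}^{-2j-1}\Big]\le C\ep R^{-2j-1}\br{s/R}^{-2j-1}
\]
in absolute value, by Assumption~\ref{ass:mom}. In the same way, $\E[\phi(s+V)^2]\le C\ep^2R^{-2j}\br{s/R}^{-2j}$. Thus
\[
G_\phi(s)\ge\ep R^{-2j}\br{s/R}^{-2j}\big(2c-C/R-C\ep\big),
\]
with constants that do not depend on $s$, $R$ or $\ep$. Taking $R$ large and $\ep$ small proves the claim, since $j\le k$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:gauss}}

\begin{lemma}\label{lem:block}
In model \eqref{eq:block}, let $c_j:=\E[\eta_1V_1^j]-j\,\E[\eta_1V_1]\,\E[V_1^{j-1}]$ for $j\ge1$. Suppose that not all $c_j$ vanish, and let $k$ be the smallest index with $c_k\ne0$. Then $\rho_k\ge d/2-1$.
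\end{lemma}

\begin{proof}
We have $k\ge2$, since $c_1=0$. Let $M(t):=\E[e^{tV_1}]$, understood as a formal power series. Then $\E[\eta_1e^{tV_1}]=\E[\eta_1V_1]\,tM(t)+c_kt^k/k!+O(t^{k+1})$. By independence,
\[
\sqrt d\,\sum_{j\ge1}\frac{P_j(\omega)}{j!}=\E[\eta_1V_1]\Big(\sum_l\omega_l\Big)\prod_lM(\omega_l)+\frac{c_k}{k!}\sum_l\omega_l^k+(\text{terms of degree}>k).
\]
On the hyperplane $\sum_l\omega_l=0$, the form $P_k$ is thus a nonzero multiple of $\sum_l\omega_l^k$. It remains to show that a subspace $E$ on which $\sum_l\omega_l^k$ vanishes has dimension $n\le d/2$.

Differentiating along $E$ shows that $(\omega_l^{k-1})_l\in E^\perp$ for all $\omega\in E$. Choose $n$ coordinates onto which $E$ projects bijectively, and take the $n$ vectors of $E$ that project to the standard basis. Their coordinatewise $(k-1)$th powers have the same projections, so they are linearly independent. Hence $n\le\dim E^\perp=d-n$.
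\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
If $H_1$ is Gaussian, the projection $W$ of $V$ onto $(1,\dots,1)^\perp$ is independent of $U$, and Proposition~\ref{prop:adm}(a) applies with $k=1$. Conversely, suppose that all $c_j$ vanish. Then $\E[H_1^{j+1}]=j\,\E[H_1^2]\,\E[H_1^{j-1}]$ for all $j$, so $H_1$ has the moments of a normal distribution and is normal. For non-Gaussian $H_1$, Lemma~\ref{lem:block} and Theorem~\ref{thm:rank} therefore apply as soon as $d>2C(k)+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

\begin{proof}
Constants in this proof do not depend on $d$ or $s$. Fix a small $\theta\in(0,1/2)$. We combine two corrections. The first has a small positive gain everywhere. The second has a large gain near zero, a positive gain for moderate shifts and a negligible loss for large ones.

\textbf{Step 1: a correction with positive gain.}
Suppose that all $c_j$ in Lemma~\ref{lem:block} vanish. Then $\E[\eta_1p(V_1)]=\E[\eta_1V_1]\,\E[p'(V_1)]$ for all polynomials $p$. Approximating $\psi$ in $C^1$ on a compact interval gives $\kappa=\E[\eta_1V_1]\,\mu'(0)$. This is zero, because $\mu$ has a minimum at zero, which contradicts $\kappa\ne0$.

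Hence there are fixed $k$ and $d_0$ such that Theorem~\ref{thm:rank} applies to the pair $(\sum_{j\le d_0}\eta_j,(V_j)_{j\le d_0})$. Call the resulting function $\tilde\phi$, and put $\phi_0(x):=d^{-1/2}\tilde\phi(x_1,\dots,x_{d_0})$ for $d\ge d_0$. By independence,
\begin{equation}\label{eq:tail}
G_{\phi_0}(s)\ge c\,d^{-1}\br{s}^{-2k}\qquad\text{for all }s .
\end{equation}

\textbf{Step 2: the main correction.}
If $\mu\equiv0$, let $w(t):=t$. Otherwise, let $w(t):=(1-\theta)\min(t,0)-\theta e^{-2-t}$. With $\lambda:=d^{-0.7}$, define
\begin{equation}\label{eq:phi1}
\phi_1(x):=\kappa\,w\Big(\frac1{\sqrt d}\sum_{j=1}^d\psi(x_j)\Big)\exp\big(-\lambda(|x|^2-\E|V|^2)\big).
\end{equation}
Then $\phi_1(V+s)=\kappa\,w(Z_d+\Delta+h)\,e^{-\lambda|s|^2-\Theta}$, where
\begin{align*}
Z_d&:=d^{-1/2}\sum_j\psi(V_j),&\Delta&:=d^{-1/2}\sum_j\big(\psi(V_j+s_j)-\psi(V_j)-\mu(s_j)\big),\\
h&:=d^{-1/2}\sum_j\mu(s_j),&\Theta&:=\lambda\big(|V|^2-\E|V|^2+2s^\top V\big).
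\end{align*}
Since $\mu(0)=\mu'(0)=0$ and $\mu''$ is bounded, $0\le h\le C|s|^2/\sqrt d$. The $j$th summand in $\Delta$ is centered and bounded by $C|s_j|$, because $V_j$ and $\psi''$ are bounded. By Hoeffding's lemma, $Z_d$, $\Delta$ and $\Theta$ are sub-Gaussian, with respective variance proxies
\begin{equation}\label{eq:subg}
C,\qquad C|s|^2/d,\qquad C\lambda^2(d+|s|^2).
\end{equation}

For a standard normal $Z$, let $\gamma(h):=\E[2Zw(Z+h)-w(Z+h)^2]$. If $\mu\equiv0$, only $h=0$ occurs, and $\gamma(0)=1$. In the other case, we evaluate this expression for the two parts of $w$. For $\min(t,0)$ it equals $\E[(Z^2-h^2)\mathbf 1\{Z<-h\}]$, which is nonnegative for $h\ge0$ and equals $1/2$ at $h=0$. For $-e^{-2-t}$ it equals $e^{-2-h}(2\sqrt e-e^{-h})\ge e^{-2-h}$. By concavity, in both cases,
\begin{equation}\label{eq:gamma}
e^h\gamma(h)\ge\theta e^{-2}\qquad\text{and}\qquad\gamma(0)\ge(1-\theta)/2 .
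\end{equation}

\textbf{Step 3: moderate shifts.}
We claim that, uniformly over $|s|^2\le d^{0.9}$,
\begin{equation}\label{eq:near}
e^{h+\lambda|s|^2}G_{\phi_1}(s)\ge\kappa^2e^h\gamma(h)-o(1)\qquad\text{as }d\to\infty .
\end{equation}
Since $e^{-\lambda|s|^2}\le1$, the left-hand side is at least
\begin{equation}\label{eq:near2}
\E\big[2\kappa\,U\,e^hw(Z_d+\Delta+h)\,e^{-\Theta}-\kappa^2e^hw(Z_d+\Delta+h)^2e^{-2\Theta}\big].
\end{equation}
Take any sequence of shifts in this range. By \eqref{eq:subg} and the central limit theorem, $(U,Z_d+\Delta,\Theta)$ converges in distribution to $(\kappa Z+U',Z,0)$, where $U'$ is centered and independent of $Z$.

For all values of $h$ that occur, the functions $t\mapsto e^hw(t+h)$ and $t\mapsto e^hw(t+h)^2$ and their weak derivatives are bounded by $Ce^{2|t|}$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which both functions converge locally uniformly. The integrands in \eqref{eq:near2} are uniformly integrable, by \eqref{eq:subg} and because $\E[U^2]$ does not depend on $d$. Along the further subsequence, \eqref{eq:near2} and $\kappa^2e^h\gamma(h)$ therefore have the same limit. This proves \eqref{eq:near}.

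By \eqref{eq:gamma}, $G_{\phi_1}(s)>0$ for $|s|^2\le d^{0.9}$ once $d$ is large. For $|s|\le d^{1/5}$, both $h$ and $\lambda|s|^2$ tend to zero uniformly, so that $G_{\phi_1}(s)\ge\kappa^2\gamma(0)-o(1)$.

\textbf{Step 4: large shifts.}
Let $|s|^2>d^{0.9}$. We have $|w(t+h)|\le e^{|t|}$. By H\"older's inequality and \eqref{eq:subg}, for large $d$,
\[
\E[\phi_1(V+s)^2]\le C\exp\big(-2\lambda|s|^2+C|s|^2/d+C\lambda^2|s|^2\big)\le Ce^{-\lambda|s|^2}.
\]
In this range, $\lambda|s|^2\ge|s|^{4/9}$ and $d\le|s|^3$. Together with the Cauchy--Schwarz inequality and \eqref{eq:tail}, this gives
\begin{equation}\label{eq:far}
G_{\phi_1}(s)\ge-C\exp(-|s|^{4/9}/2),\qquad G_{\phi_0}(s)\ge c\br{s}^{-2k-3}.
\end{equation}

Now put $\phi:=(1-\theta)\phi_1+\theta\phi_0$, so that $G_\phi\ge(1-\theta)G_{\phi_1}+\theta G_{\phi_0}$. For large $d$, this is positive for $|s|^2\le d^{0.9}$ by Step~3 and \eqref{eq:tail}, and for $|s|^2>d^{0.9}$ by \eqref{eq:far}. For $|s|\le d^{1/5}$, it is at least $(1-\theta)\kappa^2\gamma(0)-o(1)$. Choosing $\theta$ small in terms of $\ep$ proves both statements.
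\end{proof}

\subsection{Proof of Proposition~\ref{prop:learn}}

\begin{proof}
Couple $(U,V)\sim Q$ and $(\hat U,\hat V)\sim\hat Q_n$ optimally. For $\phi\in\Phi_L$ and any $s$, the integrands in \eqref{eq:gain} for the two pairs differ by at most
\[
2L|U-\hat U|+(2L|U|+2L^2)|V-\hat V| .
\]
Hence $\sup_{\phi\in\Phi_L}\sup_s|\hat G_\phi(s)-G_\phi(s)|\le C\,W_2(\hat Q_n,Q)$, which is at most $\delta_n$ with probability tending to one. On this event, $G_{\hat\phi}\ge-2\delta_n$. Moreover, every $\phi\in\Phi_L$ with $G_\phi\ge0$ is feasible, so that
\[
\int G_{\hat\phi}\,d\nu\ge\int\hat G_{\hat\phi}\,d\nu-\delta_n\ge\int\hat G_\phi\,d\nu-2\delta_n\ge\int G_\phi\,d\nu-3\delta_n .
\]
Taking the supremum over these $\phi$ gives the second bound.
\end{proof}

\end{document}
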